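\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\numberwithin{equation}{section}

\title{Almost primes over finite fields without contour integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elboim and Gorodetsky compared the probability that a polynomial of degree $n$ over $\FF_q$ has $k$ prime factors with the probability that a permutation of $n$ letters has $k$ cycles, uniformly in $n$ and $q$. Their proof estimates a double contour integral. We give a short elementary proof, in which the first probability is written as a linear combination of Stirling numbers and estimated term by term. It uses no complex analysis, no Gamma function and no asymptotic formula for factorials, Stirling numbers or the number of primes. It also removes two side conditions and slightly improves the error term.
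\end{abstract}

\section{Introduction}
Let $f_n$ be a uniformly random monic polynomial of degree $n$ over the finite field $\FF_q$, and let $\pi_n$ be a uniformly random element of $S_n$. Write $\Omega(f)$ for the number of prime factors of $f$, with multiplicity, and $K(\pi)$ for the number of cycles of $\pi$. The laws of $\Omega(f_n)$ and $K(\pi_n)$ are related through the Euler product
\[
h_q(x):=\prod_{P}\left(1-\frac{x}{|P|}\right)^{-1}\left(1-\frac{1}{|P|}\right)^{x},\qquad 0\le x<q.
\]
Here $P$ runs over the primes (monic irreducible polynomials) of $\FF_q[T]$, and $|P|=q^{\deg P}$. We always take $n\ge2$ and $1\le k\le n$, and we put
\[
r:=\frac{k-1}{\log n}.
\]
The letters $C$ and $c$ stand for positive absolute constants, and $C_\delta$ for a positive constant depending only on $\delta$. They need not be the same at each appearance.

The result is easiest to read when $r$ is small, where it takes the following form \cite[Cor.~1.1]{EG}.

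\begin{cor}\label{cor:ratio}
If $r\le 3/2$, then
\[
\left|\frac{\PP(\Omega(f_n)=k)}{\PP(K(\pi_n)=k)}-h_q(r)\right|\le\frac{Ck}{q(\log n)^2}.
\]
\end{cor}

In general, the error is measured against a Poisson variable $X$ of mean $\log n$.

\begin{thm}\label{thm:main}
Let $\delta\in(0,1)$. For every prime power $q$ and all $n,k$ with $r\le(1-\delta)q$,
\begin{equation}\label{eq:main}
\left|\PP(\Omega(f_n)=k)-\PP(K(\pi_n)=k)\,h_q(r)\right|\le C_\delta e^{C_\delta r}\,\PP(X=k-1)\,\frac{k}{q(\log n)^2}.
\end{equation}
\end{thm}

\begin{remark}
The main theorem of Elboim and Gorodetsky \cite[Thm.~1.3]{EG} is \eqref{eq:main} with $(r+1)^{C_\delta r}$ in place of $e^{C_\delta r}$, under the additional hypotheses $n\ge4(1-\delta)/\delta^2$ and $q\ge(1-\delta)^{-2}$. It follows from Theorem~\ref{thm:main}, because $e^r\le e\,(r+1)^{2r}$ for all $r\ge0$ (consider $r\le1$ and $r\ge1$ separately).
\end{remark}

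The idea of the proof is as follows. Put $p(n,k)=\PP(K(\pi_n)=k)$. Unique factorization provides coefficients $a(d,j)$, depending only on $q$ and of total size $O(1/q)$, such that
\[
\PP(\Omega(f_n)=k)=p(n,k)+\sum_{d,j}a(d,j)\,p(n-d,k-j),\qquad h_q(r)=1+\sum_{d,j}a(d,j)\,r^j.
\]
So it is enough to show that $p(n-d,k-j)$ is close to $r^jp(n,k)$. We do this by lowering $k$ and $n$ one unit at a time. The error in each step is bounded in terms of neighbouring values of $p$, and so only an upper bound for $p$ is needed.

\subsection{Previous works on pointwise bounds}
The model for results of this kind is the Sathe--Selberg formula for integers with $k$ prime factors \cite{Sel}. Its polynomial analogue, due to Warlimont \cite{War}, states that
\[
\PP(\Omega(f_n)=k)=\frac{\PP(X=k-1)}{\Gamma(r+1)}\left(h_q(r)+O_{\delta,q}\left(\frac1{\log n}\right)\right)
\]
for $k\le(q-\delta)\log n$. Afshar and Porritt \cite{AP} proved versions for squarefree polynomials and for distinct prime factors, with an error term that is uniform in $q$ but does not decay with $q$. Hwang \cite{Hw95} proved the analogue for permutations. For fixed $q$ and larger $k$, see Hwang \cite{Hw98} and, for distinct prime factors, Shorrosh \cite{Sho}.

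Arratia, Barbour and Tavar\'e \cite[Thm.~6.1]{ABT} used a coupling to show that the ratio in Corollary~\ref{cor:ratio} is $1+O(k/(q(\log n-k)))$ for $k<\log n$. Elboim and Gorodetsky \cite{EG} introduced the main term $\PP(K(\pi_n)=k)h_q(r)$. They deduced from their theorem that the total variation distance between the two laws has order $1/(q\sqrt{\log n})$.

Theirs is the only earlier proof of the theorem that we know of. It integrates a generating function over the product of a circle and a Hankel-type contour. This requires the analytic continuation of an Euler product in two variables, bounds for its partial derivatives, growth estimates for $1/\Gamma$, a uniform approximation of $\binom{n+z-1}{n}$ for complex $z$, and saddle-point estimates. None of these is used below.

\subsection{Previous works on the method}
The factorization behind Lemma~\ref{lem:conv} is also the starting point of \cite{EG}, and goes back to Selberg \cite{Sel}, as does the choice of $r$. It is a classical device to estimate the coefficients of a product of two series from the ratios of consecutive coefficients of one factor \cite[Thm.~VI.12]{FS}. Gorodetsky \cite{Gor} proved estimates of this type in one variable that are uniform in $q$. Afshar and Porritt \cite[\S2]{AP} handle the degree by a convolution, and then extract $k$ by a contour integral.

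Here the device is applied in both variables at once, by means of Proposition~\ref{prop:shift}. The ingredients of that proposition are standard. They are the recurrence for Stirling numbers, the first step in the proof of Newton's identities, and the permutation analogue of the Hardy--Ramanujan inequality (see Ford \cite{For}). We prove each in the form we need.

\section{Preparation}

\subsection{Generating functions}
The series in this subsection are formal power series in $u$ with coefficients in $\mathbb{R}[z]$. For arbitrary integers $N$ and $\ell$, let $p(N,\ell)$ be the coefficient of $u^Nz^\ell$ in $F(u,z):=(1-u)^{-z}$. The only nonzero value with $N\le0$ is $p(0,0)=1$. For $N\ge1$, the binomial theorem gives
\begin{equation}\label{eq:product}
\sum_{\ell}p(N,\ell)z^\ell=\frac{z(z+1)\cdots(z+N-1)}{N!}=\frac zN\prod_{b=1}^{N-1}\left(1+\frac zb\right).
\end{equation}
Hence $p(N,\ell)=\PP(K(\pi_N)=\ell)$ for $N\ge1$: when a permutation is built letter by letter, the letter $b+1$ either opens a new cycle or is inserted after one of the $b$ earlier letters. Comparing coefficients in $(1-u)\,\partial F/\partial u=zF$ shows that, for all integers $N$ and $\ell$,
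\begin{equation}\label{eq:rec}
Np(N,\ell)-(N-1)p(N-1,\ell)=p(N-1,\ell-1).
\end{equation}

Next, set
\[
G(u,z):=\sum_P\sum_{i\ge2}\frac{z^i-z}{i}\left(\frac uq\right)^{i\deg P}.
\]
Every monomial $u^dz^j$ in $G$ has $d\ge j\ge1$, and products of such monomials have the same property. We may therefore define $a(d,j)$ by
\begin{equation}\label{eq:defa}
e^{G(u,z)}=1+\sum_{d\ge j\ge1}a(d,j)u^dz^j.
\end{equation}

\begin{lem}\label{lem:conv}
We have
\[
\PP(\Omega(f_n)=k)=p(n,k)+\sum_{d\ge j\ge1}a(d,j)\,p(n-d,k-j).
\]
\end{lem}

\begin{proof}
The left-hand side is the coefficient of $u^nz^k$ in
\[
F_q(u,z):=\sum_{f\text{ monic}}z^{\Omega(f)}\left(\frac uq\right)^{\deg f}=\prod_P\left(1-z\left(\frac uq\right)^{\deg P}\right)^{-1}.
\]
Expanding the logarithm of each factor gives $\log F_q(u,z)-z\log F_q(u,1)=G(u,z)$. There are $q^N$ monic polynomials of degree $N$, so $F_q(u,1)=(1-u)^{-1}$. Thus $F_q=Fe^G$, and we compare coefficients.
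\end{proof}

\subsection{The Euler product}

\begin{lem}\label{lem:euler}
Let $0<\delta\le1/2$ and $1\le y\le(1-\delta)q$. Then
\begin{equation}\label{eq:size}
\sum_{d\ge j\ge1}d^2\,|a(d,j)|\,y^j\le\frac{C_\delta e^{C_\delta y}}{q},
\end{equation}
and $h_q(x)=1+\sum_{d\ge j\ge1}a(d,j)x^j$ for $0\le x\le y$.
\end{lem}

\begin{proof}
Put $\tau=1+\delta/2$, so that $\tau y/q\le1-\delta/2$ and $\tau^2\le25/16$. Let $G^*$ be the series $G$ with $z^i+z$ in place of $z^i-z$. There are at most $q^b$ primes of degree $b$, and $(y^i+y)/i\le y^i$ for $i\ge2$. Summing two geometric series and using $q\ge2$, we get
\begin{equation}\label{eq:M}
M:=G^*(\tau,y)\le\sum_{b\ge1}q^b\sum_{i\ge2}y^i\left(\frac\tau q\right)^{ib}\le\frac{2y^2}{\delta}\sum_{b\ge1}\left(\frac{\tau^2}{q}\right)^b\le\frac{15y^2}{\delta q}.
\end{equation}
The coefficients of $G$ are bounded in absolute value by those of $G^*$, so the same is true of $e^G$ and $e^{G^*}$. As $y\le q$, this gives
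\[
\sum_{d\ge j\ge1}|a(d,j)|\,\tau^dy^j\le e^M-1\le Me^M\le\frac{15y^2}{\delta q}\,e^{15y/\delta}.
\]
Now \eqref{eq:size} follows from $d^2\le C_\delta\tau^d$ and $y^2\le e^y$. Since $M$ is finite, absolute convergence lets us substitute $(u,z)=(1,x)$ in \eqref{eq:defa}. Finally, $G(1,x)=\log h_q(x)$, by expanding the logarithm of each factor of $h_q(x)$.
\end{proof}

\subsection{Stirling numbers}
From now on we use the convention $0^0=1$ and the abbreviations
\[
m=k-1,\qquad L=\log n,\qquad H=\sum_{b=1}^{n-1}\frac1b,\qquad\rho=\max\{1,r\},\qquad w=e^r\,\PP(X=m)=\frac{e^rL^m}{n\cdot m!}.
\]
Note that $r=m/L$ and $L\le H\le L+1$.

\begin{lem}\label{lem:upper}
For all integers $d,j\ge0$,
\[
p(n,k-j)\le wr^j\qquad\text{and}\qquad p(n-d,k-j)\le(d+1)\,w\rho^j.
\]
\end{lem}

\begin{proof}
Let $1\le N\le n$. The coefficients of $\prod_{b<N}(1+z/b)$ are at most those of $\prod_{b<n}e^{z/b}=e^{Hz}$. For $j\le m$, \eqref{eq:product} therefore gives
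\[
Np(N,k-j)\le\frac{H^{m-j}}{(m-j)!}\le\left(1+\frac1L\right)^mL^{m-j}\,\frac{m^j}{m!}\le nwr^j.
\]
The bound $Np(N,k-j)\le nwr^j$ also holds for $j>m$, when its left-hand side is zero. Taking $N=n$ proves the first claim. Taking $N=n-d$ proves the second for $d<n$, because $n/(n-d)\le d+1$. For $d\ge n$, the only nonzero case is $(d,j)=(n,k)$, and there $p(0,0)=p(1,1)\le nwr^m\le nw\rho^k$.
\end{proof}

\begin{prop}\label{prop:shift}
For all integers $d\ge j\ge1$,
\[
\left|p(n-d,k-j)-r^jp(n,k)\right|\le5d^2\rho^j\,\frac{wk}{L^2}.
\]
\end{prop}

\begin{proof}
\emph{Lowering $k$.} For an integer $i$, let $E_i$ be the sum of $\prod_{s\in A}s^{-1}$ over the $i$-element sets $A\subseteq\{1,\dots,n-1\}$, so that $E_i=0$ for $i<0$. Expand $HE_{i-1}$ as a sum over pairs $(b,A)$ with $1\le b<n$ and $|A|=i-1$. The pairs with $b\notin A$ contribute exactly $iE_i$. Those with $b\in A$ contribute at most $E_{i-2}\sum_b b^{-2}$. Hence, for every $i$,
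\begin{equation}\label{eq:newton}
0\le HE_{i-1}-iE_i\le2E_{i-2}.
\end{equation}
For $t\ge0$ put $x_t=p(n,k-t)$, which equals $E_{m-t}/n$ by \eqref{eq:product}. Since $Lr=m$,
\[
L(x_{t+1}-rx_t)=\bigl(Hx_{t+1}-(m-t)x_t\bigr)-(H-L)x_{t+1}-tx_t.
\]
By \eqref{eq:newton} with $i=m-t$, and then Lemma~\ref{lem:upper},
\[
L\,|x_{t+1}-rx_t|\le2x_{t+2}+x_{t+1}+tx_t\le wr^t(2r^2+r+t).
\]
Insert this in the telescoping sum $x_j-r^jx_0=\sum_{t=0}^{j-1}r^{j-1-t}(x_{t+1}-rx_t)$ to obtain
\begin{equation}\label{eq:lowerk}
\left|p(n,k-j)-r^jp(n,k)\right|\le\frac wL\left(2jr^{j+1}+jr^j+\binom j2r^{j-1}\right)\le3j^2\rho^j\,\frac{wr}{L}\le3d^2\rho^j\,\frac{wk}{L^2}.
\end{equation}
For the middle inequality, note that $\binom j2=0$ when $j=1$, so every power of $r$ that occurs is at most $r\rho^j$.

\medskip
\emph{Lowering $n$.} Put $\ell=k-j$. Summing \eqref{eq:rec} over $n-d<N\le n$, and subtracting $d\,p(n-d,\ell)$ from both sides, we find
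\[
n\bigl(p(n,\ell)-p(n-d,\ell)\bigr)=\sum_{t=1}^{d}\bigl(p(n-t,\ell-1)-p(n-d,\ell)\bigr).
\]
By Lemma~\ref{lem:upper}, each summand is a difference of two numbers in $[0,(d+1)w\rho^{j+1}]$. Also $\rho/n\le1/n+m/(nL)\le k/L^2$, since $n\ge L^2$ and $n\ge L$. Therefore
\begin{equation}\label{eq:lowern}
\left|p(n-d,k-j)-p(n,k-j)\right|\le\frac{d(d+1)\,w\rho^{j+1}}{n}\le2d^2\rho^j\,\frac{wk}{L^2}.
\end{equation}
Adding \eqref{eq:lowerk} and \eqref{eq:lowern} gives the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Decreasing $\delta$ only enlarges the range of $r$, so we may assume $\delta\le1/2$. Then $1\le\rho\le(1-\delta)q$, and Lemma~\ref{lem:euler} applies with $y=\rho$ and $x=r$. Together with Lemma~\ref{lem:conv}, it gives
\[
\PP(\Omega(f_n)=k)-p(n,k)h_q(r)=\sum_{d\ge j\ge1}a(d,j)\bigl(p(n-d,k-j)-r^jp(n,k)\bigr).
\]
By Proposition~\ref{prop:shift} and \eqref{eq:size}, the absolute value of this sum is at most
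\[
\frac{5wk}{L^2}\sum_{d\ge j\ge1}d^2\,|a(d,j)|\,\rho^j\le C_\delta e^{r+C_\delta\rho}\,\PP(X=k-1)\,\frac{k}{q(\log n)^2}.
\]
As $\rho\le1+r$, this is \eqref{eq:main}. \qed

\section{Proof of Corollary~\ref{cor:ratio}}
Since $r\le3/2\le3q/4$, Theorem~\ref{thm:main} applies with $\delta=1/4$. It remains to show that $p(n,k)\ge c\,\PP(X=m)$. For $n<256$ this follows from $p(n,k)\ge1/n!$.

For $n\ge256$, put $\sigma=\sum_{b=4}^{n-1}1/b$. Then $\sigma\ge L-\log4\ge3L/4$, so $m\le2\sigma$. We expand $\sigma^m$ and, as usual, remove the terms with a repeated index. Since $\sum_{b\ge4}b^{-2}\le1/3$, this gives
\[
m!\,E_m\ge\sigma^m-\frac13\binom m2\sigma^{m-2}\ge\frac{\sigma^m}{3}.
\]
Moreover $(L/\sigma)^m\le(1+(\log4)/\sigma)^{2\sigma}\le16$. Hence $p(n,k)=E_m/n\ge\PP(X=m)/48$. \qed

\end{document}
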